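\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\half}{\frac{1}{2}}
\newcommand{\Mo}{{\cal M}_0}
\newcommand{\Pol}{{\cal P}}

\begin{document}

\begin{center}
{\bf\LARGE LIGHT-FRONT WAVEFUNCTIONS\\[.3ex] FROM AdS MODES\\[.9ex]
FOR ANY NUMBER OF PARTONS}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf\large Abstract}
\end{center}

The AdS/CFT correspondence suggests a power law for the fall-off of an
$n$-parton light-front wavefunction. For two partons it has been sharpened
into an exact mapping between wavefunctions and AdS modes. I construct this
mapping for every parton number $n$ and orbital angular momentum $L$. The
resulting wavefunctions depend explicitly on all parton coordinates. They
reduce the bound-state equation to the AdS wave equation at twist $n+L$, and
they reproduce the AdS electromagnetic, gravitational, and higher-spin form
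factors for each parton at every spacelike momentum transfer. I derive the
power-law fall-off together with its coefficient and its dependence on the
momentum fractions. The coefficient vanishes with the anomalous dimension.
The same method gives a condition on an arbitrary Fock expansion under which
the gravitomagnetic form factor $B(Q^2)$ vanishes identically, and it
determines the AdS Pauli coupling of a three-parton nucleon model from the
parton charges.

\newpage

\section{Introduction}

A hadron quantized on Dirac's light front~\cite{Dirac} is described by a set
of boost-invariant Fock amplitudes $\psi_n(x_i,k_i,\lambda_i)$, where $x_i$,
$k_i$, and $\lambda_i$ are the momentum fractions, relative transverse
momenta, and helicities of $n$ partons. Brodsky and de
T\'eramond~\cite{Brodsky03,BdT04} proposed that these amplitudes are
constrained by the boundary behavior $\Phi(z)\sim z^\Delta$ of a mode in
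Anti-de Sitter space. For orbital angular momentum $L$ and
$\Delta=n+L+2\delta$, their scaling argument gives
\begin{equation}
\psi_n\sim k_\perp^L\left(\frac{1}{k_\perp^2}\right)^{n+L-1+\delta}.
\label{eq:old}
\end{equation}
They modeled the hard component at $\delta=0$ by a polynomial in the $k_i$
divided by $(\Mo^2+{\rm const})^{n+L-1}$, where $\Mo$ is the invariant mass
of the partons. Ji, Ma, and Yuan~\cite{JMY} found a related rule in
perturbation theory. The scaling argument fixes an exponent, but it does not
determine the wavefunction that belongs to a given mode.

For two partons that question was answered by light-front
holography~\cite{BdT06,BdT08,dTB09,Report}. In AdS space of unit radius, the
form factor of a conserved current of spin $S$ has the
form~\cite{PS,BdT08,AC08}
\begin{equation}
G_S(Q)=G_S(0)\int_0^\infty\frac{dz}{z^3}\,|\Phi(z)|^2\,V_S(Qz),\qquad
V_S(y)=\frac{2}{(S-1)!}\left(\frac y2\right)^S K_S(y),
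\label{eq:AdS}
\end{equation}
with $\int dz\,z^{-3}|\Phi|^2=1$. The cases $S=1$ and $S=2$ are the
electromagnetic and gravitational form factors. Both coincide with
light-front overlap integrals if $z^2=x(1-x)b^2$, where $b$ is the transverse
separation of the two partons.

For $n>2$ the matching has been made for an effective density of one active
parton against a cluster of spectators~\cite{BdT06,BdT08}. That density is
flat in $x$. If it held for every parton, the momentum fractions would add up
to $n/2$, so no wavefunction with $n\ge3$ can realize it for all of its
constituents. Later treatments of arbitrary twist use effective two-body
wavefunctions~\cite{GLSV} or parametrize the parton distributions
directly~\cite{HLFHS}, and recent work on the nucleon still uses a quark and a
diquark~\cite{Cao}.

Two ideas from other fields make it possible to go further. De Mello Koch,
Roy, Van Zyl, and their collaborators~\cite{dMKJJR,dMKRV}, building on
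Metsaev's light-cone formulation of AdS fields~\cite{Metsaev}, have shown
that in a free scalar theory the radial coordinate of a multilocal operator
is
\begin{equation}
\zeta^2=\sum_{i=1}^n x_i|b_i|^2 ,
\label{eq:zeta}
\end{equation}
where $b_i$ is measured from the transverse center of momentum. They also
separated the free Hamiltonian in this variable and found a rotation group
acting on the remaining coordinates. Hofman and Maldacena~\cite{HM}, and
Hatta~\cite{Hatta}, related distributions on the transverse plane to fluxes
on a sphere; in a conformal theory these fluxes are isotropic for a state
created by a scalar operator. I apply these ideas to the current matrix
elements of bound states.

The main result is the wavefunction
\begin{equation}
\widetilde\psi_n(x_i,b_i)=\sqrt{x_1\cdots x_n}\;
\Pol\!\left[\sqrt{x_ix_j}\,(b_j-b_i)\right]\frac{\Phi(\zeta)}{\zeta^{\,n+L}} .
\label{eq:main}
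\end{equation}
Transverse vectors are written here as complex numbers. The function $\Pol$
is a normalized homogeneous polynomial of degree $L$ in the indicated pair
variables, with a definite degree in each parton label; any monomial is an
example. I show that Eq.~(\ref{eq:main}) gives Eq.~(\ref{eq:AdS}) exactly,
for any $\Phi$, $n$, $L$, and $S$, and for each parton separately. Its
Fourier transform turns Eq.~(\ref{eq:old}) into an asymptotic formula with a
known coefficient. The last section treats spin one-half.

These results have the same scope as the two-parton mapping. They concern
plus components of currents at $q^+=0$ and the propagators $V_S$ of
undeformed AdS space. The confining potential and the anomalous dimensions
are inputs. I do not derive them from QCD, and I do not claim covariance
under the dynamical rotations.

\section{The Size and Shape of a Fock State}

This section puts the kinematics of Ref.~\cite{dMKRV} in a form that
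includes helicity and interactions. Define
\begin{gather*}
[dx]=\delta\Big(1-\sum_i x_i\Big)\prod_i dx_i,\qquad
[d^2k]=\delta^{(2)}\Big(\sum_i k_i\Big)\prod_i d^2k_i,\\
[d^2b]=\delta^{(2)}\Big(\sum_i x_ib_i\Big)\prod_i d^2b_i,\qquad
\psi_n=\int\frac{[d^2b]}{(2\pi)^{n-1}}\,
e^{-i\sum k_i\cdot b_i}\,\widetilde\psi_n ,
\end{gather*}
and normalize to $\sum_n\int[dx][d^2k]\,|\psi_n|^2=1$. Sums over $n\ge2$
include color, flavor, and helicity.

At fixed $x_i$ let $\eta_i=\sqrt{x_i}\,b_i$ and $p_i=k_i/\sqrt{x_i}$. Both
vectors lie in the subspace $E_x\subset\mathbb C^n$ orthogonal to the unit
vector $(\sqrt{x_1},\dots,\sqrt{x_n})$, which has real dimension $2n-2$. One
has $|\eta|=\zeta$ and $\sum k_i\cdot b_i=p\cdot\eta$. For massless partons,
$|p|=\Mo$. The Euclidean measure on $E_x$ equals $[d^2b]\prod x_i$ in the
variable $\eta$, and $[d^2k]/\prod x_i$ in the variable $p$. Thus if we write
\begin{equation}
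\widetilde\psi_n=\sqrt{x_1\cdots x_n}\;\zeta^{3/2-n}\,
\Xi_n(\zeta;x,\hat\eta),\qquad \hat\eta=\eta/\zeta ,
\label{eq:Xi}
\end{equation}
the norm becomes $\int d\zeta\sum_n\int d\sigma\,|\Xi_n|^2$. Here
$d\sigma=[dx]\,d\hat\eta$, and $d\hat\eta$ is the area element of the unit
sphere in $E_x$. I call $\zeta$ the size of the configuration and
$(x,\hat\eta)$ its shape. For each $\zeta$, the collection
$\Xi(\zeta)=\{\Xi_n\}$ is a vector in a Hilbert space of shapes which
contains all Fock sectors.

The kinetic energy $\Mo^2$ is minus the Laplacian on $E_x$. On a spherical
harmonic of degree $N$ in $\hat\eta$ it acts on $\Xi_n$ as
$-\partial_\zeta^2+[(n+N-2)^2-\frac14]/\zeta^2$. Consider the Hamiltonian
\begin{equation}
H=\Mo^2+\frac{W}{\zeta^2}+U(\zeta).
\label{eq:H}
\end{equation}
The potential $U$ confines. The operator $W$ acts on shapes and may change
the parton number, so $W/\zeta^2$ is a scale-invariant interaction. Let $f$
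be a normalized eigenvector of $(n+N-2)^2+W$ with eigenvalue $(\Delta-2)^2$,
$\Delta\ge2$. The product state
\begin{equation}
\Xi(\zeta)=\zeta^{-3/2}\,\Phi(\zeta)\,f
\label{eq:product}
\end{equation}
then solves $H\Xi=M^2\Xi$ precisely when
\begin{equation}
\left[z^2\partial_z^2-3z\partial_z+z^2\big(M^2-U(z)\big)
-\Delta(\Delta-4)\right]\Phi(z)=0 .
\label{eq:wave}
\end{equation}
This is the AdS$_5$ wave equation. For $W=0$ the dimension is $\Delta=n+N$.

To exhibit the symmetry of shape space, assign to each parton the spinor
\begin{equation}
u_i=\begin{pmatrix}v_i\\ w_i\end{pmatrix}
=\begin{pmatrix}\sqrt{x_i}\\ \hat\eta_i\end{pmatrix}
=\sqrt{2\epsilon_i}
\begin{pmatrix}\cos(\theta_i/2)\\ e^{i\varphi_i}\sin(\theta_i/2)\end{pmatrix}.
\end{equation}
The angles define a unit vector $\hat r_i$ in three dimensions, and
\begin{equation}
x_i=\epsilon_i(1+\cos\theta_i),\qquad b_i=\zeta\,t(\hat r_i),\qquad
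t(\hat r)=e^{i\varphi}\tan(\theta/2).
\label{eq:stereo}
\end{equation}
The vectors $v,w\in\mathbb C^n$ are orthonormal, so $\sum_iu_iu_i^\dagger=1$.
Since $u_iu_i^\dagger=\epsilon_i(1+\hat r_i\cdot\vec\sigma)$, this reads
\begin{equation}
\sum_i\epsilon_i=1,\qquad \sum_i\epsilon_i\hat r_i=0 .
\label{eq:rest}
\end{equation}
A shape is therefore a point in the phase space of $n$ auxiliary massless
particles in their center-of-mass frame. The description of such a phase
space by orthonormal pairs has been used by Henning and Melia~\cite{Henning}.

The group $SU(2)$ acts by $u_i\to gu_i$. It fixes each $\epsilon_i$ and
rotates all the $\hat r_i$ together. It also preserves $d\sigma$. To see
this, take $(v,w)$ to be the first two columns of a Haar-distributed unitary
$n\times n$ matrix. Their distribution is unchanged by a unitary mixing of
the two columns. The numbers $x_i=|v_i|^2$ are uniform on the simplex, and
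for given $v$ the vector $w$ is uniform on the unit sphere orthogonal to $v$.
Removing the phase of $v_i$ from each $u_i$ therefore gives a multiple of
$d\sigma$, and these phase changes commute with $SU(2)$.

To let the group act on wavefunctions, choose an integer or half-integer
weight $h_i$ for each parton in each Fock component. Extend $f$ to spinors of
arbitrary phase by
$f(\dots,e^{i\beta}u_i,\dots)=e^{-2ih_i\beta}f(\dots,u_i,\dots)$. Then
$f(u)\to f(g^{-1}u)$ is a unitary representation. I call its angular
momentum $j$ the shape spin. For $g=e^{-i\alpha\sigma_3/2}$ one has
$g^{-1}u_i=e^{i\alpha/2}(v_i,e^{-i\alpha}w_i)$, so the third generator is
$L^z+\sum_ih_i$. With the choice $h_i=\lambda_i$ this is the physical $J^z$.
The other two generators are not physical rotations. The next section holds
for any choice of weights.

\section{Form Factors and Bulk-to-Boundary Propagators}

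At $q^+=0$, form factors and the moments of generalized parton distributions
have the exact overlap representation~\cite{DYW,Soper,BHMS}
\begin{equation}
G_S(q)=\sum_n\int[dx][d^2b]\;\widetilde\psi_n'^{\,*}\,\widetilde\psi_n
\sum_ic_i\,x_i^{S-1}e^{iq\cdot b_i} .
\label{eq:overlap}
\end{equation}
The choice $S=1$, $c_i=e_i$ gives the charge form factor $F$. The choice
$S=2$, $c_i=1$ gives the gravitational form factor $A$. Other $c_i$ select
individual partons or flavors. For an infinite Fock expansion I assume that
$\sum_i|c_i|\epsilon_i^{S-1}$ has a finite expectation value, which is
automatic for $A$.

Substituting Eqs.~(\ref{eq:Xi}) and (\ref{eq:stereo}) gives, for any pair of
states,
\begin{align}
G_S(q)&=\int d\zeta\int d\hat r\;{\cal F}_S(\zeta,\hat r)\,
(1+\cos\theta)^{S-1}e^{i\zeta q\cdot t(\hat r)},\label{eq:flux}\\
{\cal F}_S(\zeta,\hat r)&=\Big\langle\Xi'(\zeta)\Big|
\sum_ic_i\,\epsilon_i^{S-1}\delta(\hat r,\hat r_i)\Big|\Xi(\zeta)\Big\rangle .
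\end{align}
The multipoles of the flux ${\cal F}_S$ are matrix elements of
$\sum_ic_i\epsilon_i^{S-1}Y_{\ell m}(\hat r_i)$, a tensor operator of rank
$\ell$. By the Wigner--Eckart theorem, {\em the flux between states of shape
spins $j$ and $j'$ contains only multipoles with $\ell\le j+j'$.}

The monopole is the AdS propagator. Indeed
$d\hat r/4\pi=d^2t/[\pi(1+|t|^2)^2]$ and $1+\cos\theta=2/(1+|t|^2)$. Put
$y=Q\zeta$ with $Q=|q|$. The standard integral~\cite{Watson}
\begin{equation}
\int_0^\infty\frac{t^{\nu+1}J_\nu(yt)}{(1+t^2)^{\mu+1}}\,dt
=\frac{y^\mu K_{\nu-\mu}(y)}{2^\mu\,\Gamma(\mu+1)},\qquad
-1<\nu<2\mu+\tfrac32 ,
\label{eq:Watson}
\end{equation}
with $\nu=0$ and $\mu=S$, gives
\begin{equation}
\int\frac{d\hat r}{4\pi}\,(1+\cos\theta)^{S-1}e^{i\zeta q\cdot t}
=\frac{2^{S-1}}{S}\,V_S(y).
\label{eq:monopole}
\end{equation}

Suppose now that $\Xi'=\Xi$ has $j=0$ at every $\zeta$. The flux is then
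isotropic. Since $V_S(0)=1$, Eqs.~(\ref{eq:flux}) and (\ref{eq:monopole})
give
\begin{equation}
G_S(Q)=\int d\zeta\;\Big\langle\Xi(\zeta)\Big|\sum_ic_ix_i^{S-1}
\Big|\Xi(\zeta)\Big\rangle\,V_S(Q\zeta).
\label{eq:singlet}
\end{equation}
Every Fock state has the same total charge $e$ and has $\sum x_i=1$. With
$\rho(\zeta)=\|\Xi(\zeta)\|^2$ it follows that
\begin{equation}
F(Q^2)=e\int d\zeta\,\rho(\zeta)\,V_1(Q\zeta),\qquad
A(Q^2)=\int d\zeta\,\rho(\zeta)\,V_2(Q\zeta).
\end{equation}
Thus {\em every shape singlet has exactly the AdS electromagnetic and
gravitational form factors, with one common bulk density.} No truncation of
the Fock expansion or separation of variables has been assumed. For a singlet
product state (\ref{eq:product}), Eq.~(\ref{eq:singlet}) is
Eq.~(\ref{eq:AdS}) for all $S$ and all $c_i$.

Isotropy of the flux is also necessary. Consider any product state for which
$\zeta^{\alpha}$ and $\zeta^{-\alpha}$ have finite means for some $\alpha>0$.
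Its flux is $\rho(\zeta){\cal F}(\hat r)$. Suppose Eq.~(\ref{eq:AdS}) holds
at all $q$ for one choice of $S$ and $c_i$. Let ${\cal F}_0$ be the constant
flux with the same $G_S(0)$, and set
$d\mu=({\cal F}-{\cal F}_0)(1+\cos\theta)^{S-1}d\hat r$. The measure induced
on $b=\zeta t$ by $\rho\,d\zeta\,d\mu$ has zero Fourier transform, so it
vanishes. Integrating $|b|^{i\omega}e^{im\varphi}$ against it gives
\[
\int d\zeta\,\rho(\zeta)\,\zeta^{i\omega}\;\times\;
\int d\mu\,|t|^{i\omega}e^{im\varphi}=0
\]
for all real $\omega$ and integer $m$. The first factor is analytic in
$\omega$ and equals one at $\omega=0$, so its zeros are isolated. The second
factor is continuous and must vanish identically. It is the Fourier transform
of $d\mu$ in $\ln|t|$ and $\varphi$, and hence ${\cal F}={\cal F}_0$. This
converse concerns the one-body flux; it does not require the state itself to
be a singlet.

\section{Holographic Wavefunctions with Orbital Angular Momentum}

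A harmonic with $L^z=L\ge0$ has degree $N\ge L$, because $L^z$ is its degree
in $\eta$ minus its degree in $\eta^*$. Equality holds exactly for
polynomials in $\eta$ alone, all of which are harmonic. These are the states
of lowest twist $\tau=n+L$. I now show that {\em the singlet product states
of lowest twist in a given Fock component are precisely the wavefunctions
(\ref{eq:main}).} Negative $L^z$ follows by complex conjugation.

The determinants
\begin{equation}
(ij)=v_iw_j-v_jw_i=\sqrt{x_ix_j}\,(b_j-b_i)/\zeta
\end{equation}
are $SU(2)$ invariant and linear in $\hat\eta$. Let $f=\Pol[(ij)]$ have total
degree $L$ and degree $d_i$ in the label $i$. Then $f$ is a singlet for the
weights $h_i=-d_i/2$, and it has $N=L^z=L$. Normalizing to
$\int d\sigma|f|^2=1$ and inserting $f$ in Eqs.~(\ref{eq:Xi}) and
(\ref{eq:product}) gives Eq.~(\ref{eq:main}).

Conversely, let $f$ be a singlet with $N=L^z=L$ for some weights. For fixed
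$v$ it is a homogeneous polynomial of degree $L$ in $w$, so
$f(v,e^{i\alpha}w)=e^{iL\alpha}f(v,w)$. Together with $SU(2)$ invariance this
gives
\[
f(gu)=(\det g)^Lf(u)
\]
for all $g\in U(2)$. Use the same rule with $g\in GL(2,\mathbb C)$ to extend
$f$ to all linearly independent pairs $(v,w)$. The extension is consistent,
because two orthonormal bases of a plane differ by an element of $U(2)$.
Explicitly it equals $|v|^Lf(v/|v|,w_\perp)$, where
$w_\perp=w-v\,(v^\dagger w)/|v|^2$, so it is still a polynomial of degree $L$
in $w$. Since $f(v,w)=f(w,-v)$, it is also a polynomial of degree $L$ in $v$.
Interpolation at finitely many generic points shows that a function with both
properties is a polynomial in $(v,w)$ jointly. By the first fundamental
theorem of invariant theory~\cite{Weyl}, an $SL(2)$-invariant polynomial in
spinors is a polynomial in their determinants. Finally, the weights require
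$d_i=-2h_i$.

The wavefunctions (\ref{eq:main}) therefore reproduce Eq.~(\ref{eq:AdS})
parton by parton. They do so whatever the actual helicities are, since the
operators in Eq.~(\ref{eq:overlap}) are diagonal in helicity. They are
eigenstates of Eq.~(\ref{eq:H}) with $W=0$ whenever $\Phi$ is a normalizable
solution of Eq.~(\ref{eq:wave}) with $\Delta=n+L$. A constant $W$ supplies an
anomalous dimension. Components with different discrete labels can be
superposed freely. Partons with identical labels must have equal $d_i$, and
$\Pol$ must have the corresponding exchange symmetry.

For $n=2$ the only polynomial is $(12)^L$, which is a pure phase. One
recovers the known wavefunction
$\sqrt{x(1-x)/2\pi}\;e^{iL\varphi}\,\Phi(\zeta)/\zeta^2$ of
Refs.~\cite{BdT06,dTB09}.

For $L=0$ and any $n$ the solution is unique, and it can be checked without
group theory. Each parton has the distribution $(n-1)(1-x)^{n-2}$, whose mean
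$1/n$ satisfies the momentum sum rule. The projection of the $i$th basis
vector on $E_x$ has length $\sqrt{1-x_i}$. The average of $e^{iq\cdot b_i}$
over $\hat\eta$ is therefore $(n-2)!\,(2/\xi)^{n-2}J_{n-2}(\xi)$, with
$\xi=y\sqrt{(1-x)/x}$. The substitution $x=1/(1+t^2)$ and
Eq.~(\ref{eq:Watson}) with $\nu=n-2$, $\mu=n-1$ then give
\begin{equation}
(n-1)!\int_0^1dx\,(1-x)^{n-2}\left(\frac2\xi\right)^{n-2}J_{n-2}(\xi)
=yK_1(y)
\end{equation}
for every $n$. The case $n=2$ is the identity on which the two-parton mapping
is based.

\section{The Power-Law Fall-Off and Its Coefficient}

Let $f_{nN}$ be the projection of a shape $f$ on $n$ partons and harmonic
degree $N$. In $D$ dimensions, Bochner's formula~\cite{SW} gives the unitary
Fourier transform of $R(\zeta)Y_N(\hat\eta)$ as
$(-i)^NY_N(\hat p)\,|p|^{1-D/2}\int d\zeta\,\zeta^{D/2}
J_{N+D/2-1}(|p|\zeta)R(\zeta)$. With $D=2n-2$ and $R=\Phi/\zeta^n$, the
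corresponding component of the product state is
\begin{equation}
\psi_{nN}=(-i)^N\frac{f_{nN}(x,\hat p)}{\sqrt{x_1\cdots x_n}}\,
\frac{I_{n+N-2}(\Mo)}{\Mo^{\,n-2}},\qquad
I_\nu(\Mo)=\int_0^\infty\frac{dz}{z}\,J_\nu(\Mo z)\,\Phi(z).
\label{eq:Hankel}
\end{equation}
In particular, Eq.~(\ref{eq:main}) becomes
\begin{equation}
\psi_n(x_i,k_i)=\frac{(-i)^L\,\Pol_k}{\sqrt{x_1\cdots x_n}}\,
\frac{I_{\tau-2}(\Mo)}{\Mo^{\,\tau-2}},\qquad
\Pol_k\equiv\Pol\!\left[\frac{x_ik_j-x_jk_i}{\sqrt{x_ix_j}}\right].
\label{eq:momentum}
\end{equation}
This expression holds at all momenta, soft as well as hard.

Suppose that $\Phi(z)=z^\Delta a(z^2)$ with $\Delta\ge2$, where $a$ is smooth
on $[0,\infty)$ and decreases rapidly together with its derivatives. This
covers all the soft-wall modes, for which $U=\kappa^4z^2+{\rm const}$ and $a$
is a Laguerre polynomial times an exponential. Put $a_0=a(0)$. Then as
$\Mo\to\infty$,
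\begin{equation}
I_\nu(\Mo)=2^{\Delta-1}a_0\,
\frac{\Gamma\big(\frac{\nu+\Delta}{2}\big)}
{\Gamma\big(\frac{\nu-\Delta}{2}+1\big)}\,\Mo^{-\Delta}
+O\big(\Mo^{-\Delta-2}\big).
\label{eq:asym}
\end{equation}

To prove this, introduce the Mellin transform
$m(s)=\int_0^\infty dz\,z^{-s-1}\Phi(z)$, and let $\beta=(\Delta-s)/2$.
Integrating by parts $r$ times in the variable $Z=z^2$ gives
\[
m(s)=\frac{(-1)^r}{2\,\beta(\beta+1)\cdots(\beta+r-1)}
\int_0^\infty dZ\,Z^{\beta+r-1}a^{(r)}(Z).
\]
Thus $m(s)$ is meromorphic, with at most simple poles at
$s=\Delta,\Delta+2,\dots$. It behaves as $a_0/(\Delta-s)$ at the first pole,
and it decreases faster than any power of ${\rm Im}\,s$ in vertical strips.
Insert the inverse transform along ${\rm Re}\,s=\frac14$ into $I_\nu$. The
double integral converges absolutely, and Weber's integral~\cite{Watson}
gives
\[
I_\nu(\Mo)=\int_{{\rm Re}\,s=1/4}\frac{ds}{2\pi i}\;m(s)\,2^{s-1}
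\frac{\Gamma\big(\frac{\nu+s}{2}\big)}{\Gamma\big(\frac{\nu-s}{2}+1\big)}\,
\Mo^{-s}.
\]
The ratio of gamma functions is analytic for ${\rm Re}\,s>0$ and grows at
most as a power of ${\rm Im}\,s$. Move the contour to
${\rm Re}\,s=\Delta+3$. The pole at $\Delta$ gives the leading term of
Eq.~(\ref{eq:asym}). The pole at $\Delta+2$ and the new contour give the
error term.

For the wavefunctions (\ref{eq:momentum}) with $\Delta=\tau+2\delta$, the
leading behavior at fixed $x_i$ and fixed direction $\hat p$ is therefore
\begin{equation}
\psi_n\to2^{\Delta-1}a_0\,\frac{\Gamma(\tau-1+\delta)}{\Gamma(-\delta)}\,
\frac{(-i)^L\,\Pol_k}{\sqrt{x_1\cdots x_n}}
\left(\sum_i\frac{|k_i|^2}{x_i}\right)^{-(n+L-1+\delta)}.
\label{eq:tail}
\end{equation}
This has the exponent of Eq.~(\ref{eq:old}), and it supplies the
normalization and the dependence on all the $x_i$ and $k_i$.

Equation (\ref{eq:tail}) also qualifies the original rule. The factor
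$1/\Gamma(-\delta)$ vanishes at $\delta=0$. In that case the gamma function
cancels every pole of $m(s)$, and $\psi_n$ falls faster than any power. The
boundary behavior $z^{n+L}$ alone thus does not imply the nominal power
$n+L-1$. A logarithm does produce it. For $\Phi=z^\tau K_0(\Lambda z)$ one
has~\cite{Watson}
\begin{equation}
\frac{I_{\tau-2}(\Mo)}{\Mo^{\,\tau-2}}
=\frac{2^{\tau-2}(\tau-2)!}{(\Mo^2+\Lambda^2)^{\,n+L-1}} .
\end{equation}
The denominator of the model of Refs.~\cite{Brodsky03,BdT04} is therefore
the exact image of a mode that behaves as $z^{n+L}\ln z$.

If $f$ extends over many Fock sectors, Eqs.~(\ref{eq:Hankel}) and
(\ref{eq:asym}) give the leading term of each harmonic component:
\begin{equation}
\psi_{nN}\to2^{\Delta-1}a_0\,
\frac{\Gamma\big(\frac{n+N+\Delta}{2}-1\big)}
{\Gamma\big(\frac{n+N-\Delta}{2}\big)}\,
\frac{(-i)^Nf_{nN}(x,\hat p)}{\sqrt{x_1\cdots x_n}}\;\Mo^{\,2-n-\Delta}.
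\end{equation}
Within one mode, each additional parton costs one power of $k_\perp$, in
contrast to the two powers in Eq.~(\ref{eq:old}). When $\Delta$ is close to
the lowest twist among the coupled components, this is the exponent that Ji,
Ma, and Yuan~\cite{JMY} obtained from perturbative mixing.

The same constant $a_0$ controls the form factor. Rescaling $z$ by $1/Q$ in
Eq.~(\ref{eq:AdS}) and using dominated convergence gives
\begin{equation}
F(Q^2)/e\to2^{2\Delta-3}\,\Gamma(\Delta-1)\,\Gamma(\Delta)\,|a_0|^2\,
Q^{2-2\Delta}.
\end{equation}
The counting rule for $F$ thus holds even at $\delta=0$, where the
wavefunction has no power tail. In the state (\ref{eq:momentum}) the
probability that $\Mo>Q$ is $\int_Q^\infty d\Mo\,\Mo|I_{\tau-2}|^2$. For
$a_0\ne0$ the constant cancels in the ratio:
\begin{equation}
\lim_{Q\to\infty}\frac{{\rm Prob}(\Mo>Q)}{F(Q^2)/e}
=\left[\frac{\Gamma(\tau-1+\delta)}
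{\Gamma(\tau+2\delta)\,\Gamma(-\delta)}\right]^2 .
\end{equation}
This relation between the hard component and the elastic form factor does not
depend on the confining potential.

\section{Gravitomagnetic and Pauli Form Factors}

For a hadron of spin one-half, the helicity-conserving overlaps
(\ref{eq:overlap}) give $F_1$ and $A$. The overlaps from $J^z=-\half$ to
$J^z=+\half$ give $F_2$ and $B$, multiplied by $-(q^1-iq^2)/2M$. Brodsky,
Hwang, Ma, and Schmidt~\cite{BHMS} proved that $B(0)=0$ in each Fock sector.
Abidin and Carlson~\cite{AC09} found that $B(Q^2)$ vanishes for a minimally
coupled AdS fermion. Cao, Gurjar, Mondal, Chen, and Li~\cite{Cao} have
recently obtained this cancellation on the light front for two-body
wavefunctions with a symmetric longitudinal profile.

There is a corresponding statement for an arbitrary Fock expansion. Take
$h_i=\lambda_i$. {\em If both helicity states of the hadron have shape spin
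$j=\half$, then for all spacelike momentum transfers}
\begin{equation}
B(Q^2)=0,\qquad A(Q^2)=\int d\zeta\,\rho(\zeta)\,V_2(Q\zeta).
\end{equation}
Indeed, the flux ${\cal F}_2$ with $c_i=1$ can contain only a monopole and a
dipole. By Eq.~(\ref{eq:rest}), the dipole operator is zero and the monopole
operator is the identity. The identity has no matrix element between
different values of $J^z$, so the helicity-flip flux vanishes. The diagonal
flux is $\rho/4\pi$, and Eq.~(\ref{eq:monopole}) gives $A$. A nonzero
$B(Q^2)$ at any $Q^2$ therefore requires components with $j\ge\frac32$.

The charge flux does have a dipole,
$\vec d(\zeta)=\langle\Xi'|\sum_ie_i\hat r_i|\Xi\rangle$, so that
${\cal F}_1=(e\langle\Xi'|\Xi\rangle+3\vec d\cdot\hat r)/4\pi$. Since
$r^3=\cos\theta$ and $r_\perp=(1+\cos\theta)\,t$, the required kernels follow
from Eq.~(\ref{eq:monopole}):
\begin{align}
\int\frac{d\hat r}{4\pi}\,r^3e^{i\zeta q\cdot t}
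&=V_2-V_1=-\half\,\zeta\partial_\zeta V_1,\nonumber\\
\int\frac{d\hat r}{4\pi}\,r_\perp e^{i\zeta q\cdot t}
&=-\frac i\zeta\nabla_qV_2=\frac i2\,\zeta\,q\,V_1 .
\label{eq:dipole}
\end{align}

As an example, let parton 1 have spin one-half, with helicity states
$|\pm\rangle$, and let the other $n-1$ partons be spinless. Take
\begin{align}
\Xi_\uparrow&={\cal N}\left[\phi_+(\zeta)\sqrt{x_1}\,|+\rangle
-i\phi_-(\zeta)\,\hat\eta_1\,|-\rangle\right],\nonumber\\
\Xi_\downarrow&={\cal N}\left[\phi_+(\zeta)\sqrt{x_1}\,|-\rangle
+i\phi_-(\zeta)\,\hat\eta_1^*\,|+\rangle\right],
\end{align}
with real $\phi_\pm$ and ${\cal N}^2\int d\sigma\,\epsilon_1=1$. The relative
phases are those of the Yukawa model of Ref.~\cite{BHMS}. Each term is a
component of $u_1$ or $u_1^*$, so $j=\half$. The two terms in each state have
$N=0$ and $N=1$. They correspond to Bessel orders $n-2$ and $n-1$, as do the
two chiralities of an AdS Dirac field of mass $n-\frac32$. The densities are
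\begin{align*}
\Xi_\uparrow^\dagger\Xi_\uparrow&={\cal N}^2\epsilon_1
\left[\phi_+^2+\phi_-^2+(\phi_+^2-\phi_-^2)\,r_1^3\right],\\
\Xi_\uparrow^\dagger\Xi_\downarrow&=2i\,{\cal N}^2\epsilon_1\,\phi_+\phi_-\,
(r_1^1-ir_1^2).
\end{align*}

To evaluate the dipole, take the scalar product of
$\sum_i\epsilon_i\hat r_i=0$ with $\hat r_2$ and integrate. The permutation
symmetry of $d\sigma$ gives
$\int d\sigma\,\epsilon_1\,\hat r_1\cdot\hat r_2
=-\int d\sigma\,\epsilon_1/(n-1)$. Its rotational invariance then gives
\begin{equation}
{\cal N}^2\int d\sigma\,\epsilon_1\,r_1^a\sum_ie_ir_i^b
=\frac23\,\chi\,\delta^{ab},\qquad
\chi=\half\Big(e_1-\frac{1}{n-1}\sum_{i>1}e_i\Big).
\label{eq:chi}
\end{equation}
Thus $d^3=\frac23\chi(\phi_+^2-\phi_-^2)$ in the diagonal element, and
$q\cdot d_\perp=\frac{4i}{3}\chi\,\phi_+\phi_-(q^1-iq^2)$ in the helicity-flip
element. The other components vanish. Equation (\ref{eq:dipole}) now yields
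\begin{align}
F_1(Q^2)&=\int d\zeta\left[e\,(\phi_+^2+\phi_-^2)\,V_1
+\chi\,(\phi_-^2-\phi_+^2)\,\zeta\partial_\zeta V_1\right],\nonumber\\
F_2(Q^2)&=4M\chi\int d\zeta\,\zeta\,\phi_+\phi_-\,V_1 .
\end{align}
These are the form factors of an AdS Dirac field with a Pauli term, given in
Eqs.~(40)--(46) of Ref.~\cite{AC09}, with $V_1$ as the propagator. The
contribution of the Pauli term to $F_1$ is reproduced as well. In AdS space
its coupling is a free parameter. Here it is fixed by Eq.~(\ref{eq:chi}).

For a nucleon, take $n=3$ and let partons 2 and 3 carry the charges of a $u$
and a $d$ quark. Then $\chi=\frac14$ for the proton and $\chi=-\frac14$ for
the neutron. The soft-wall values fitted to data in Ref.~\cite{AC09} are
$0.224$ and $-0.239$. The soft-wall modes
$\phi_+=\kappa^2\zeta^{3/2}e^{-\kappa^2\zeta^2/2}$ and
$\phi_-=\kappa\zeta\phi_+/\sqrt2$, with $M^2=8\kappa^2$, give
$F_2(0)=8\chi$, so that
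\begin{equation}
F_2^p(0)=2,\qquad F_2^n(0)=-2 .
\end{equation}
The measured values are $1.79$ and $-1.91$. Unlike the preceding identities,
this comparison depends on the model. The $ud$ pair is treated as spinless
and is not antisymmetrized with the third quark, and the hard-wall modes of
Ref.~\cite{AC09} would give moments half as large.

\end{document}
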